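\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem*{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sobolev gradient trajectories of the M\"obius energy]{Global existence and convergence of Sobolev gradient trajectories of the M\"obius energy}
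\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gradient flow of the M\"obius energy of closed curves in $\R^n$ with respect to the Sobolev metric of order $3/2$ introduced by Reiter and Schumacher, for which only short-time existence was known. We prove that every trajectory exists for all time. Using a \L ojasiewicz--Simon gradient inequality, we show that it converges to a critical knot unless it splits at infinite time into two non-round critical knots. No reparametrisations or M\"obius transformations are needed for the convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a Sobolev gradient flow for the M\"obius energy of closed embedded curves $\gamma:S^1\to\R^n$:
\[
\E(\gamma):=\iint\Bigl(\frac1{|\Delta\gamma|^2}-\frac1{d_\gamma^2}\Bigr)\,ds\,d\tilde s .
\]
Here $n\ge2$, $S^1=\R/\mathbb Z$, $s$ and $\tilde s$ are arc length parameters, $\Delta f=f(\tilde s)-f(s)$, and $d_\gamma$ is the distance along the curve. The energy is due to O'Hara \cite{OH}. Freedman, He and Wang \cite{FHW} proved that it is M\"obius invariant and has a minimiser in every prime knot class, and they proposed to simplify knots by following its gradient.

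For the $L^2(ds)$-gradient flow, short-time existence goes back to He \cite{He}. Blatt proved global existence and convergence near local minimisers \cite{B12} and for planar curves \cite{B20}. He also showed that a singularity requires concentration of energy. Concentration is the central difficulty, since a scale invariant energy does not prevent a knotted arc from pulling tight.

Reiter and Schumacher \cite{RS} replaced the $L^2(ds)$-product by
\begin{equation}\label{metric}
G_\gamma(u,v):=\iint\Bigl[\frac{\Delta u_s\cdot\Delta v_s}{|\Delta\gamma|^2}
+\Bigl(\frac1{|\Delta\gamma|^2}-\frac1{d_\gamma^2}\Bigr)\frac{\Delta u\cdot\Delta v}{|\Delta\gamma|^2}\Bigr]ds\,d\tilde s+\int u\,ds\cdot\int v\,ds ,
\end{equation}
and obtained a very efficient numerical method for untangling curves. They proved that the corresponding flow exists for a short time, but its long-time existence has remained open. The subsequent global results for Sobolev gradient flows of knot energies \cite{KSSM,FSSM,DF} concern either energies above scale invariance or sums with the bending energy. In both cases a bound on the energy gives compactness in $C^1$.

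In this paper we solve the long-time existence problem for the M\"obius energy itself. Fix $0<\nu<\frac12$ and $2\le p<\infty$, and as in \cite{RS} let $\Conf$ be the open set of regular embedded curves in $W^{3/2+\nu,p}(S^1,\R^n)$. We consider
\begin{equation}\label{GF}\tag{GF}
\begin{cases}
\partial_t\gamma=-\grad\E_\gamma,\\
\gamma(\cdot,0)=\gamma_0,
\end{cases}
\end{equation}
where the gradient is taken with respect to \eqref{metric}. A \emph{critical knot} is an embedded critical point of $\E$; it is smooth when parametrised by arc length \cite{BRS}.

\begin{definition}
A sequence of curves $\gamma_i$ \emph{splits} into the non-round critical knots $\sigma_1,\sigma_2$ if it has M\"obius images $\tilde\gamma_i$, of unit length and parametrised by arc length, such that
\begin{itemize}
\item $\tilde\gamma_i\to\sigma_1$ uniformly, and
\item for some $x_i\in S^1$ and $\rho_i\to0$, the curves $x\mapsto\rho_i^{-1}(\tilde\gamma_i(x_i+\rho_ix)-\tilde\gamma_i(x_i))$ converge locally uniformly to a M\"obius image of $\sigma_2$ passing through $\infty$.
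\end{itemize}
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{main}
For every $\gamma_0\in\Conf$, problem \eqref{GF} has a unique solution $\gamma\in C^1([0,\infty),\Conf)$. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $\gamma(t)$ converges in $C^1\cap H^{3/2}$ to a critical knot isotopic to $\gamma_0$.
\item[(ii)] For some $t_i\to\infty$ the sequence $\gamma(t_i)$ splits into non-round critical knots $\sigma_1,\sigma_2$, and
\[
\E(\sigma_1)+\E(\sigma_2)-4\le\lim_{t\to\infty}\E(\gamma(t)).
\]
\end{enumerate}
\end{theorem}

Thus nothing pulls tight in finite time, and even at infinite time a single bubble cannot form on an otherwise round curve. Let $E_*$ be the infimum of $\E$ over the non-round critical knots in $\R^n$. It is strictly larger than the energy $4$ of the circle (Remark \ref{gap}).

\begin{corollary}\label{cor}
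Alternative {\rm(i)} holds whenever $\E(\gamma_0)\le2E_*-4$. If $n=2$, every trajectory converges to a round circle.
\end{corollary}

We follow the scheme by which Okabe and Schrader \cite{OS} treated the $H^2(ds)$-gradient flow of the elastic energy. There the flow is an ODE, and completeness of the metric reduces both global existence and convergence to bounds on the length of a trajectory. The length is bounded by a \L ojasiewicz--Simon inequality, which is proved on arc length parametrised curves, where the energy has a simple form, and then extended by symmetry.

The metric \eqref{metric} has critical order and does not control the $C^1$-norm, so no completeness theorem is available. We replace it by the observation that the arc length derivative of the gradient is one third of the unit tangent plus a more regular term. This damps the $W^{1/2+\nu,p}$-norm $X$ of the tangent. Combined with the logarithmic inequality of Brezis, Gallou\"et and Wainger \cite{BG,BW}, it bounds $\log X$ linearly in terms of time. With an $\varepsilon$-regularity estimate it also bounds $\log X$ linearly in terms of the length of the trajectory.

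The gradient inequality has to be extended along the noncompact M\"obius group, which does not preserve $G$. We do this at the cost of a factor $\log X$. By the linear bound just mentioned, Gronwall's lemma absorbs this loss.

Global existence at the critical order $3/2$ is known for geodesic equations on circle diffeomorphisms \cite{PW,BKP}, and for the Weil--Petersson gradient flow of the Loewner energy of planar curves \cite{BBVW}. A \L ojasiewicz--Simon inequality for the $L^2$-gradient of $\E$, valid near a critical knot in a much stronger topology, was proved in \cite{B12}.

Section \ref{formulation} fixes notation and describes the gradient and the symmetries. Global existence is proved in Section \ref{existence}, the gradient inequality in Section \ref{LS}, and convergence in Section \ref{convergence}. Two interpolation estimates are deferred to Appendix \ref{appendix}.

\section{Formulation}\label{formulation}

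All curves have energy at most a fixed number $E_0$. Unless stated otherwise, positive constants $c,C$ depend only on $n,\nu,p,E_0$. We put
\[
\alpha:=\tfrac12+\nu-\tfrac1p\in(0,1),\qquad r:=\frac1{1-\alpha}\in(1,p),
\]
so that $W^{1,r}\subset W^{1/2+\nu,p}\subset C^\alpha$. The $L^a$-norm is written $\norm{\cdot}_a$.

A curve is \emph{normalised} if it has unit length and is parametrised by arc length. Its tangent is then denoted by $T$. Quantities attached to a curve are computed after normalising it. A vector field $v$ is dilated together with the curve, so $v_s$ is unchanged.

\subsection{The energy and its first variation}
For $(x,h)\in S^1\times\R$ write $\Delta f=f(x+h)-f(x)$ and
\[
\av f=\int_0^1f(x+ah)\,da,\qquad \cov(f,w)=\av{f\cdot w}-\av f\cdot\av w,\qquad q_f=\cov(f,f).
\]
We also regard these as functions of the arc $I$ from $x$ to $x+h$. With $dm=h^{-2}dx\,dh$ on $\{|h|\le\frac12\}$, set
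\[
B(f,w)=\int\Delta f\cdot\Delta w\,dm,\qquad Q(f,w)=\int\cov(f,w)\,dm,\qquad [f]^2=B(f,f).
\]
Both $B(f,f)$ and $Q(f,f)$ are comparable to $\sum_k|k||\hat f_k|^2$. Let $B_\infty,Q_\infty$ be the same integrals taken over all $h\in\R$. They differ from $B,Q$ by at most $C\norm f_\infty\norm w_1$. From $q_f=\frac12\int_0^1\!\int_0^1|f(x+ah)-f(x+bh)|^2da\,db$ and Parseval's identity we find
\begin{equation}\label{symbols}
6Q_\infty(f,w)=B_\infty(f,w)=2\pi\int|\partial|f\cdot w\,dx,
\end{equation}
where $|\partial|$ is the Fourier multiplier $2\pi|k|$. We will also use, for $|h|\le\frac12$ and arcs $I\subset I'$,
\begin{gather}
q_f\le[f]^2,\qquad \norm{q_f(\cdot,h)}_1\le C|h|[f]^2,\label{qf}\\
q_f(I)+|\av f_I-\av f_{I'}|^2\le\frac{|I'|}{|I|}\,q_f(I').\label{nested}
\end{gather}
Define a density $e_f\ge0$ by
\[
\int e_f\,\varphi\,dx=\int q_f\,\bigl(\varphi(x)+\varphi(x+h)+\av\varphi\bigr)\,dm .
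\]
By H\"older's inequality and duality,
\begin{equation}\label{density}
\norm{e_f}_a\le3\int_{-1/2}^{1/2}\norm{q_f(\cdot,h)}_a\frac{dh}{h^2},\qquad\text{in particular}\quad\norm{e_f}_1\le C[f]^2 .
\end{equation}

For a normalised curve we have $q:=q_T=1-|\av T|^2=1-|\Delta\gamma|^2/h^2$. The energy bounds the bi-Lipschitz constant \cite{OH,FHW}. Hence, as in \cite{Bsp},
\begin{equation}\label{energy}
\E(\gamma)=\int\frac q{1-q}\,dm,\qquad q\le1-c,\qquad[T]\le C .
\end{equation}

Let $\A=H^{1/2}\cap L^\infty$, a Banach algebra with norm $\norm w_\A=[w]+\norm w_\infty$. We use two theorems of Blatt, Reiter and Schikorra \cite{BRS}. First, $\E$ is $C^1$ on regular embedded curves with derivative in $\A$, and may be differentiated under the integral. Second, a normalised embedded curve in $H^{3/2}$ with $d\E_\gamma v=0$ for all smooth $v$ is smooth.

Writing $w=v_s$ and $\tau=T\cdot w$, we obtain $d\E_\gamma v=D_T(w)$, where
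\begin{equation}\label{variation}
D_T(w):=\int\Bigl[2\cov(T,w)-2\Bigl(\frac1{(1-q)^{2}}-1\Bigr)\av T\cdot\av w+\frac q{1-q}\bigl(\tau(x)+\tau(x+h)\bigr)\Bigr]dm .
\end{equation}
We use this formula for all $w\in\A$, whether or not $\int w=0$. It gives
\begin{equation}\label{remainder}
|D_T(w)-2Q(T,w)|\le C\int e_T|w|\,dx .
\end{equation}
In particular $D_T$ is continuous along sequences that are bounded in $\A$ and converge almost everywhere. Finally, for $\gamma\in\Conf$ define
\begin{gather*}
\omega(\ell)=\sup_{x,\,|h|\le\ell}\sqrt{q(x,h)},\qquad N=3+[T]_{C^\alpha},\\
\D=\sup\Bigl\{D_T(w):\int w=0,\ \norm w_\A\le1\Bigr\},\qquad \Sl=\D\log N .
\end{gather*}

\subsection{The gradient}
By the main theorem of \cite{RS}, for $\gamma\in\Conf$ there is a unique $u=\grad\E_\gamma\in W^{3/2+\nu,p}$ with $G_\gamma(u,v)=d\E_\gamma v$ for all $v\in W^{3/2+\nu,p}$, and $\gamma\mapsto u$ is locally Lipschitz. Testing with constants shows that $\int u\,ds=0$. Hence $z:=u_s$ satisfies
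\begin{equation}\label{gradient}
\int\Bigl[\frac{\Delta z\cdot\Delta w}{1-q}+\frac{q}{(1-q)^2}\av z\cdot\av w\Bigr]dm=D_T(w)
\end{equation}
for smooth $w$ of mean zero, and by mollification for all $w\in\A$ of mean zero. With $g:=G_\gamma(u,u)^{1/2}$, the definition of $G$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{g}
[z]^2+\int q\,|\av z|^2dm\le g^2,\qquad \D\le Cg .
\end{equation}

\subsection{Symmetries}
The energy is invariant under M\"obius transformations that keep the curve bounded, and it drops by $4$ when a point of the curve is sent to $\infty$; see \cite{FHW,KS}. The next lemma shows that $\D$ is invariant up to a constant, however close the centre of inversion is to the curve.

\begin{lemma}\label{moebius}
Let $\gamma\in\Conf$ be normalised, let $\varepsilon=\dist(P,\gamma)\in(0,1]$, and let $\iota(\xi)=P+\varepsilon(\xi-P)/|\xi-P|^2$. Then $\tilde\gamma=\iota\circ\gamma$ has length comparable to $1$, and
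\[
N(\tilde\gamma)\le C\varepsilon^{-2}N(\gamma),\qquad\D(\tilde\gamma)\le C\D(\gamma).
\]
\end{lemma}

\begin{proof}
Put $Z=\gamma-P$ and assume $|Z(0)|=\varepsilon$. The bi-Lipschitz bound shows that $|Z(x)|$ is comparable to $\varepsilon+|x|$ for $|x|\le\frac12$. The line element of $\tilde\gamma$ is $\varepsilon|Z|^{-2}dx$ and its tangent is $R(Z)T$, where $R(Z)=\mathrm{Id}-2Z\otimes Z/|Z|^2$. The assertions about the length and $N$ follow. Also $\dist(P,\tilde\gamma)$ is comparable to $\varepsilon$.

Let $v$ be a vector field along $\gamma$ with $v(0)=0$ and $\norm w_\A\le1$, where $w=v_s$. We claim that the arc length derivative $\tilde w$ of $\tilde v=d\iota_\gamma v$ along $\tilde\gamma$ satisfies $\norm{\tilde w}_\A\le C$. The squared seminorm is comparable to the M\"obius invariant integral $\iint|\Delta\tilde w|^2|\Delta\gamma|^{-2}ds\,d\tilde s$, so we may estimate it in the variable $x$. Since $d\iota=\varepsilon|Z|^{-2}R(Z)$,
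\[
\tilde w=R(Z)w+\Phi(Z)(T,v),
\]
where $\Phi(Z)$ is bilinear, and is smooth, odd and homogeneous of degree $-1$ in $Z$. The required bounds are clear on $|x|\ge\frac18$.

On $|x|\le\frac14$ write $Z=x\,\mathsf HT+Z(0)$ and $v=x\,\mathsf Hw$, where $\mathsf Hf(x)=\int_0^1f(ax)\,da$. Dividing $(Z,v)$ by $\pm\sqrt{x^2+\varepsilon^2}$ does not change $\tilde w$, and afterwards $|Z|\ge c$. Therefore $\tilde w$ is a uniformly bounded and Lipschitz function of
\[
T,\quad w,\quad\mathsf HT,\quad\mathsf Hw,\quad\frac{x-i\varepsilon}{x+i\varepsilon},
\]
the last of which parametrises $[x:\varepsilon]\in\R P^1$. All five have bounded $H^{1/2}$-seminorm on $|x|\le\frac14$, by Minkowski's inequality and the dilation invariance of the seminorm. This proves the claim.

Since $d\E_\gamma v=d\E_{\tilde\gamma}\tilde v$, we get $\D(\gamma)\le C\D(\tilde\gamma)$. The argument only needs $\varepsilon\le C$, and $\iota$ is an involution, so we may exchange $\gamma$ and $\tilde\gamma$.
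\end{proof}

\section{Existence and uniqueness}\label{existence}

For $\gamma\in\Conf$ of length $\mathcal L$ define the scale invariant quantity $X\ge3$ by
\[
X^p=3^p+\mathcal L^{\alpha p}\iint\frac{|\Delta T|^p}{|\Delta\gamma|^{2+\alpha p}}\,ds\,d\tilde s .
\]
By \eqref{energy} it is comparable to $\norm T_{W^{1/2+\nu,p}}$, so $N\le CX$. In the next two lemmas $\kappa>0$ is the exponent of Lemma \ref{interpolation}, and $\delta\in(0,1]$, $\rho\in(0,\frac12]$ are any numbers with $\omega(\rho)\le\delta$. The choice $\delta=1$, $\rho=\frac12$ is always allowed.

\begin{lemma}\label{structure}
The function $y=z-\frac13T$ satisfies
\begin{equation}\label{y}
\norm y_{W^{1,r}}\le C(1+\norm z_\infty)(\delta^\kappa X+\rho^{-1}).
\end{equation}
Moreover $\norm z_{W^{1/2+\nu,p}}\le C(1+\norm z_\infty)X$, and for every $\varepsilon\in(0,1]$
\begin{equation}\label{sup}
\norm z_\infty\le\varepsilon+C_\varepsilon\,g\sqrt{\log X}.
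\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{gradient} differs from $B(z,w)$ by at most $C\norm z_\infty\int e_T|w|$. By \eqref{remainder} and \eqref{symbols} it follows that
\[
|B_\infty(y,w)|\le C(1+\norm z_\infty)\int(1+e_T)|w|\,dx
\]
for smooth $w$ of mean zero. By duality and Lemma \ref{interpolation}, the right side of \eqref{y} bounds $\norm{\,|\partial|y}_r$. Since $\int y=0$ and the Hilbert transform is bounded on $L^r$, we obtain \eqref{y}.

The second assertion follows with $\delta=1$, $\rho=\frac12$. Lemma \ref{loglemma} and \eqref{g} then give
\begin{equation}\label{supK}
\norm z_\infty\le Cg\sqrt{\log K}+C(1+\norm z_\infty)XK^{-\alpha}\qquad(K\ge2).
\end{equation}
Taking $K^\alpha$ to be a large multiple of $X/\varepsilon$ yields \eqref{sup}.
\end{proof}

\begin{lemma}\label{damping}
Along a solution of \eqref{GF},
\[
X'\le-\tfrac13X+C_1(\delta^\kappa X+\rho^{-1})+C\norm z_\infty(X+\rho^{-1}),
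\]
where $C_1$ depends only on $n,\nu,p,E_0$.
\end{lemma}

\begin{proof}
At fixed parameter values, with $\tau=T\cdot z$,
\[
\partial_t\log|\gamma'|=-\tau,\qquad\partial_tT=-z+\tau T=-\tfrac13T-y+\tau T .
\]
The logarithmic time derivatives of $\mathcal L$, $|\Delta\gamma|$ and $ds$ are bounded by $C\norm z_\infty$. Because $|T|=1$,
\[
\Delta T\cdot\Delta(\tau T)=\tfrac12\bigl(\tau(x)+\tau(x+h)\bigr)|\Delta T|^2 .
\]
Differentiating $X^p$ and using H\"older's inequality on the term containing $y$, we get
\[
X^{p-1}X'\le-\tfrac13(X^p-3^p)+CX^{p-1}\norm y_{W^{1/2+\nu,p}}+C\norm z_\infty X^p .
\]
Now apply \eqref{y}.
\end{proof}

\begin{proposition}\label{global}
For every $\gamma_0\in\Conf$, problem \eqref{GF} has a unique solution in $C^1([0,\infty),\Conf)$. It satisfies $\log X(t)\le C(\log X(0)+t)$.
\end{proposition}

\begin{proof}
The Picard--Lindel\"of theorem gives a unique maximal solution on some $[0,t_*)$. Since $\E'=-g^2$, we may take $E_0=\E(\gamma_0)$, and
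\begin{equation}\label{dissipation}
\int_0^{t_*}g^2dt\le E_0 .
\end{equation}
Lemma \ref{damping} with $\delta=1$, $\rho=\frac12$, together with \eqref{sup}, gives
\[
(\log X)'\le C+Cg\sqrt{\log X}\le C+Cg^2\log X .
\]
The bound on $X$ follows from Gronwall's lemma.

Suppose $t_*<\infty$, and let constants depend on $\gamma_0$ and $t_*$. By \eqref{sup} and \eqref{dissipation}, $\norm z_\infty$ is integrable on $[0,t_*)$. Hence $c\le|\gamma'|\le C$, and $W^{1/2+\nu,p}$-norms in the fixed parameter and in arc length are comparable. From $\partial_t\gamma'=-|\gamma'|z$, the product rule and Lemma \ref{structure},
\[
\norm{\partial_t\gamma'}_{W^{1/2+\nu,p}}\le C(1+\norm z_\infty)\bigl(1+\norm{\gamma'}_{W^{1/2+\nu,p}}\bigr).
\]
Also $\norm{\partial_t\gamma}_\infty\le\mathcal L\norm z_\infty$, because $\int u\,ds=0$. By Gronwall's lemma $\partial_t\gamma$ is integrable in $W^{3/2+\nu,p}$, so $\gamma(t)$ has a limit in this space as $t\to t_*$. The limit is regular, and it is embedded by the bi-Lipschitz bound. The solution therefore extends beyond $t_*$, a contradiction.
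\end{proof}

\section{\L ojasiewicz--Simon gradient inequality}\label{LS}

We first show that a sequence with $\Sl\to0$ which does not concentrate has a subsequence converging in $C^1$ to a critical knot. We then prove a gradient inequality in a $C^1$-neighbourhood of a critical knot, and extend it by M\"obius symmetry.

\subsection{Regularity of almost critical points}
As in the theory of half-harmonic maps \cite{DR,BRS}, we test with infinitesimal rotations of $T$, to which we add dilations. Let $\psi$ be a scalar Lipschitz function and $M=a\,\mathrm{Id}+A$, with $a\in\R$ and $A$ skew-symmetric. Inserting $\av{\psi T}=\cov(\psi,T)+\av\psi\av T$ into \eqref{variation} gives
\begin{equation}\label{conservation}
D_T(\psi MT)=\int\Bigl[-\frac{2\av T\cdot M\cov(\psi,T)}{(1-q)^2}+\frac{aq}{1-q}\bigl(\psi(x)+\psi(x+h)-2\av\psi\bigr)\Bigr]dm .
\end{equation}
Matrices of this form carry a unit vector $\xi$ to any vector $w$, since
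\begin{equation}\label{transitive}
\bigl((\xi\cdot w)\mathrm{Id}+w\otimes\xi-\xi\otimes w\bigr)\xi=w .
\end{equation}

\begin{lemma}\label{weak}
Let $\gamma_i\in\Conf$ be normalised with $\D(\gamma_i)\to0$. After translations, a subsequence converges uniformly to a smooth normalised critical knot.
\end{lemma}

\begin{proof}
By \eqref{energy} we may assume that $T_i\to T$ weakly in $H^{1/2}$ and strongly in $L^2$. The limit curve is normalised and bi-Lipschitz. Define $b_i\in\R^n$ by $b_i\cdot\xi=D_{T_i}(\xi)$ for constant $\xi$. By \eqref{remainder} we may assume $b_i\to b$. By the definition of $\D$,
\begin{equation}\label{mean}
\Bigl|D_{T_i}(w)-b_i\cdot\int w\Bigr|\le2\D(\gamma_i)\norm w_\A .
\end{equation}
The integrands in \eqref{conservation} converge pointwise and are bounded by $C_{\psi,M}|h|\sqrt{q_{T_i}}$. By \eqref{qf}, the region $|h|\le\eta$ contributes $O(\eta^{1/2})$, uniformly in $i$. We can therefore pass to the limit, and find $D_T(w)=b\cdot\int w$ for $w=\psi MT$.

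By linearity and mollification, the same holds for $w=\Xi T$ whenever $\Xi\in\A$ has values in $\R\,\mathrm{Id}\oplus\mathfrak{so}(n)$. By \eqref{transitive} this covers every smooth $w$. So the limit is critical, and it is smooth by \cite{BRS}.
\end{proof}

Let $U(\cdot,\ell)=e^{-\ell|\partial|}T$ be the harmonic extension of $T$.

\begin{lemma}\label{decay}
There is $\delta_*>0$ such that if $\gamma\in\Conf$, $\rho\le\frac12$ and $\omega(\rho)\le\delta_*$, then for $0<\ell\le\rho$
\[
\omega(\ell)\le C\bigl((\ell/\rho)^{1/15}+\D^{3/5}\bigr),\qquad
\ell\,\norm{\nabla U(\cdot,\ell)}_\infty\le C\bigl((\ell/\rho)^{1/9}+\D\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose $\omega(\rho')\le\delta\le\frac16$ for some $\rho'\le\frac12$. We claim that
\begin{equation}\label{step}
\ell\,|\nabla U(x_0,\ell)|\le C(\delta^2\log^2\delta+\D)\qquad\text{for all }x_0\text{ and }\ell\le\delta^5\rho'.
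\end{equation}
Assume $x_0=0$ and put $K=\delta^{-4}$, so that $6K\ell\le\rho'$. Let $\psi$ be $\ell$ times the periodic Poisson kernel at height $\ell$, or $\ell$ times the conjugate kernel. For $|x|\le\frac12$,
\[
|\psi(x)|\le\frac{C\ell}{\ell+|x|},\qquad|\psi'(x)|\le\frac{C\ell}{(\ell+|x|)^2},\qquad[\psi]\le C,\qquad\norm\psi_1\le C\ell^{1/2}\le CK^{-1/2}.
\]
By \eqref{symbols}, the two vectors $Q_\infty(\psi,T)$ are fixed nonzero multiples of $\ell\,\partial_\ell U(0,\ell)$ and $\ell\,\partial_xU(0,\ell)$. It is thus enough to bound $\xi\cdot Q(\psi,T)$ for unit vectors $\xi$.

Let $\bar T$ be the mean of $T$ over $[0,\ell]$. Since $|\bar T|\ge c$, by \eqref{transitive} we can choose $M$ with $M^{\mathsf T}\bar T=\xi$ and $|M|\le C$. As in \eqref{mean}, $|D_T(\psi MT)|\le C\D+C\norm\psi_1$. The integrand of \eqref{conservation} equals $-2\xi\cdot\cov(\psi,T)+R$, where $R$ satisfies both
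\[
|R|\le C\sqrt q\,\bigl(\sqrt q+|\av T-\bar T|\bigr)|h|\av{|\psi'|}
\quad\text{and}\quad
|R|\le C\bigl(|\psi(x)|+|\psi(x+h)|+\av{|\psi|}\bigr).
\]
We estimate $\int|R|\,dm$ in three regions.
\begin{itemize}
\item For $|h|\le\ell/K$, the first bound, \eqref{qf} and $\norm{\psi'}_2\le C\ell^{-1/2}$ give $\int|R|\,dx\le C|h|^{3/2}\ell^{-1/2}$. The contribution is at most $CK^{-1/2}$.
\item For $|h|\ge K\ell$, use the second bound where $|x|\le2|h|$ and the first elsewhere. This gives $\int|R|\,dx\le C\ell\log(|h|/\ell)$, and the contribution is again at most $CK^{-1/2}$.
\item For $\ell/K\le|h|\le K\ell$, use the first bound. The part $|x|\ge2K\ell$ contributes at most $CK^{-1}\log K$. If $|x|\le2K\ell$, both arcs lie in $[-3K\ell,3K\ell]$. Repeated doubling in \eqref{nested} then gives $|\av T-\bar T|\le C\delta\log K$. Since $\sqrt q\le\delta$ and $\norm{\psi'}_1\le C$, this part contributes at most $C\delta^2\log^2K$.
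\end{itemize}
As $K^{-1/2}=\delta^2$, this proves \eqref{step}.

\emph{Step 2.} Let $I$ be an arc of length $\ell\le\delta^5\rho'$. Integrating \eqref{step} vertically between the heights $\ell/K$ and $\ell$, and horizontally at height $\ell$, bounds the oscillation of $U(\cdot,\ell/K)$ on $I$. Moreover $\norm{T-U(\cdot,\ell/K)}_2^2\le C\ell/K$ by \eqref{energy}. Hence
\[
\sqrt{q(I)}\le C|\log\delta|\,(\delta^2\log^2\delta+\D).
\]
We can therefore fix $\delta_*\le\frac16$ such that, for $\D^{3/5}\le\delta\le\delta_*$,
\begin{equation}\label{improve}
\omega(\rho')\le\delta\quad\Longrightarrow\quad\omega(\delta^5\rho')\le\delta^{3/2}.
\end{equation}
It follows that $\omega(\delta^{10}\rho)\le\delta$ for all such $\delta$. Indeed, for $\delta\ge\delta_*^{3/2}$ apply \eqref{improve} to $\delta_*$, and for smaller $\delta$ apply it inductively to $\delta^{2/3}$.

Given $\ell$, take $\delta=\max\{(\ell/\rho)^{1/15},\D^{3/5}\}$. If $\delta\le\delta_*$, then $\omega(\ell)\le\delta$, and \eqref{step} with $\rho'=\delta^{10}\rho$ gives $\ell|\nabla U|\le C\delta^{5/3}$. If $\delta>\delta_*$, both assertions follow from $|T|=1$.
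\end{proof}

From now on we fix $\delta_0\in(0,\delta_*]$ with $C_1\delta_0^\kappa\le\frac1{12}$, and define the \emph{concentration scale}
\[
\rho(\gamma)=\max\{\ell\le\tfrac12:\omega(\ell)\le\delta_0\}.
\]
If $\rho(\gamma)<\frac12$, then by continuity some arc of length $\rho(\gamma)$ has $\sqrt q=\delta_0$. Since $\omega(\ell)\le N\ell^\alpha$, we always have
\begin{equation}\label{scale}
\rho(\gamma)\ge cN^{-1/\alpha}.
\end{equation}

\begin{corollary}\label{compact}
If $\Sl(\gamma_i)\to0$ and $\inf_i\rho(\gamma_i)>0$, then a subsequence of the tangents $T_i$ converges uniformly to the tangent of a critical knot.
\end{corollary}

\begin{proof}
Let $\ell\le\rho=\inf_i\rho(\gamma_i)$. At height $\ell N_i^{-1/\alpha}$, $U_i$ differs from $T_i$ by at most $C\ell^\alpha$. Integrating Lemma \ref{decay} from there to height $\ell$ gives
\[
\norm{T_i-U_i(\cdot,\ell)}_\infty\le C\ell^\alpha+C(\ell/\rho)^{1/9}+C\Sl(\gamma_i).
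\]
For fixed $\ell$ the functions $U_i(\cdot,\ell)$ are uniformly Lipschitz. So $(T_i)$ is precompact in $C^0$, and Lemma \ref{weak} identifies the limit.
\end{proof}

\subsection{Analyticity}
Let $\sigma$ be a normalised critical knot with tangent $T_0$. Until the end of Proposition \ref{local}, constants may depend on $\sigma$. Following \cite{OS}, we replace the energy by a simpler functional which agrees with it on normalised curves:
\[
J(f)=\int\frac{q_f}{1-q_f}\,dm,\qquad dJ_f(w)=2\int\frac{\cov(f,w)}{(1-q_f)^2}\,dm .
\]
It is defined on the convex set $\{f\in H^{1/2}:\sup q_f<1\}$. Since $q_f$ is a nonnegative quadratic form in $f$, both $J(f)$ and $J(f)-Q(f,f)$ are convex. If $T$ is the tangent of a normalised curve $\gamma$, then $J(T)=\E(\gamma)$, and comparison with \eqref{variation} shows that
\begin{equation}\label{JD}
|dJ_T(w)-D_T(w)|\le C\int e_T\,|T\cdot w|\,dx .
\end{equation}

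Choose a smooth periodic orthonormal normal frame along $\sigma$, viewed as an $n\times(n-1)$ matrix $\mathbf n$. For $\zeta\in H^1(S^1,\R^{n-1})$ near $0$ and $b\in\R^n$ put
\[
T_\zeta=\frac{T_0+\mathbf n\zeta}{\sqrt{1+|\zeta|^2}},\qquad F(\zeta,b)=J(T_\zeta)+b\cdot\int T_\zeta\,dx .
\]
By \eqref{JD} and the criticality of $\sigma$, there is $b_0$ such that $(0,b_0)$ is critical for $F$.

\begin{lemma}\label{analytic}
The $L^2$-gradient $\M$ of $F$ is an analytic map from a neighbourhood of $(0,b_0)$ in $H^1\times\R^n$ to $L^2\times\R^n$. Its derivative at $(0,b_0)$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Write
\[
dJ_f(w)=2Q(f,w)+\iint c_f\,\frac{\cov(f,w)}{|h|}\,dx\,dh,\qquad c_f=\frac{q_f}{|h|}\,\frac{2(2-q_f)}{(1-q_f)^2}.
\]
The map $f\mapsto q_f/|h|$ is a bounded quadratic map from $H^1$ to $L^\infty$, so $f\mapsto c_f\in L^\infty$ is analytic near $T_0$. Since $|\cov(f,w)|\le|h|\av{|f'|}\av{|w|}$, the double integral defines an analytic map from a neighbourhood of $T_0$ in $H^1$ to $L^2$. Its derivative is compact: the part $|h|\le\eta$ has norm $O(\eta)$, and the rest is bounded from $C^0$ to $L^2$.

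By \eqref{symbols}, the form $2Q$ is represented by $\frac{2\pi}3|\partial|$ plus an operator bounded on $L^2$. The map $\zeta\mapsto T_\zeta$ is analytic near $0$ in the Banach algebra $H^1$, and the commutator of $|\partial|$ with the smooth matrix $\mathbf n$ is bounded on $L^2$. Thus $\M$ is analytic, and its derivative is a compact perturbation of $(\zeta,b)\mapsto(\frac{2\pi}3|\partial|\zeta,0)$.
\end{proof}

An analytic gradient map with a Fredholm derivative of index zero satisfies the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. So there is $\theta_0\in[\frac12,1)$ such that, near $(0,b_0)$ in $H^1\times\R^n$,
\begin{equation}\label{abstract}
|F(\zeta,b)-\E(\sigma)|^{\theta_0}\le C\norm{\M(\zeta,b)}_{L^2\times\R^n}.
\end{equation}

\subsection{The gradient inequality}
The flow does not smooth, and $T$ need not lie in $H^1$. We therefore apply \eqref{abstract} to a regularisation of $T$.

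\begin{proposition}[Gradient inequality near a critical knot]\label{local}
There are $\theta\in(0,1)$ and $\eta,C>0$ such that every normalised $\gamma\in\Conf$ with $\norm{T-T_0}_\infty<\eta$ satisfies
\[
|\E(\gamma)-\E(\sigma)|^\theta\le C\Sl(\gamma).
\]
\end{proposition}

\begin{proof}
We may assume $\Sl\le1$. For a large constant $\lambda$, consider the equation
\begin{equation}\label{proximal}
\M(\zeta,b)=\bigl(\lambda(\partial_\zeta T_\zeta)^{\mathsf T}(T-T_\zeta),\,0\bigr).
\end{equation}
For $T=T_0$ it is solved by $(0,b_0)$. The linearisation there is
\[
(\zeta,b)\mapsto\Bigl(L\zeta+\lambda\zeta+\mathbf n^{\mathsf T}b,\ \int\mathbf n\zeta\,dx\Bigr),
\]
where $L$ is the Hessian of $F$ in $\zeta$. By convexity, $\int L\zeta\cdot\zeta\ge c[\mathbf n\zeta]^2-C\norm\zeta_4^2$. In view of
\begin{equation}\label{ehrling}
\norm f_4^2\le\varepsilon[f]^2+C_\varepsilon\norm f_2^2,
\end{equation}
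the operator $L+\lambda$ is positive for large $\lambda$. Pairing with $\zeta$ shows that an element of the kernel has $\zeta=0$. Then $b$ is everywhere tangent to $\sigma$, so $b=0$. By Lemma \ref{analytic} the linearisation is invertible. The implicit function theorem now gives a solution of \eqref{proximal} which tends to $(0,b_0)$ in $H^1\times\R^n$ as $T\to T_0$ in $L^2$.

Put $\hat T=T_\zeta$ and $f=T-\hat T$. Then $\int\hat T=\int f=0$ and $T\cdot f=-\hat T\cdot f=\frac12|f|^2$. For each $\lambda$ we can choose $\eta$ so that $\norm{\hat T-T_0}_{H^1}$, $|b-b_0|$ and $\norm f_\infty$ are as small as we like. Equation \eqref{proximal} says that the components of $\nabla J(\hat T)+b$ and $\lambda f$ normal to $\hat T$ agree. Hence
\begin{equation}\label{first}
dJ_{\hat T}(f)=\lambda\int\bigl(|f|^2-\tfrac14|f|^4\bigr)dx-\frac12\int\mu|f|^2dx,\qquad\mu=\hat T\cdot(\nabla J(\hat T)+b),
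\end{equation}
with $\norm\mu_2\le C$. Next, $e_T\le2e_{\hat T}+2e_f$. Since $\hat T$ is bounded in $H^1$, we have $\norm{q_{\hat T}(\cdot,h)}_2\le C|h|^{3/2}$, and so $\norm{e_{\hat T}}_2\le C$ by \eqref{density}. Thus \eqref{JD} gives
\begin{equation}\label{second}
|dJ_T(f)|\le\D\norm f_\A+C\norm f_4^2+C\norm f_\infty^2[f]^2 .
\end{equation}
These constants do not depend on $\lambda$. By convexity $dJ_T(f)-dJ_{\hat T}(f)\ge2Q(f,f)$, and therefore
\[
c[f]^2+\frac\lambda2\norm f_2^2\le\D\norm f_\A+C\norm f_4^2+C\norm f_\infty^2[f]^2 .
\]
Using \eqref{ehrling}, we fix first $\lambda$ and then $\eta$ so that
\begin{equation}\label{third}
[f]^2\le C\D\norm f_\A .
\end{equation}

By convexity again, $J(T)-J(\hat T)$ lies between $dJ_{\hat T}(f)$ and $dJ_T(f)$. So \eqref{first}--\eqref{third} give $|\E(\gamma)-J(\hat T)|\le C\D\norm f_\A$. On the other hand, \eqref{abstract} and \eqref{proximal} give $|J(\hat T)-\E(\sigma)|^{\theta_0}\le C\norm f_2\le C[f]$. Since $\theta_0\ge\frac12$,
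\[
|\E(\gamma)-\E(\sigma)|^{\theta_0}\le C(\D\norm f_\A)^{1/2}.
\]
If $\D=0$ we are done. Otherwise note that $[f]_{C^\beta}\le CN$ for $\beta=\min\{\alpha,\frac12\}$. Lemma \ref{loglemma} with $K^\beta=N/\D$ gives $\norm f_\A\le C[f]\sqrt{\log(N/\D)}+C\D$. Combined with \eqref{third}, this yields $\norm f_\A\le C\D\log(N/\D)$. Hence for any $\theta\in(\theta_0,1)$,
\[
|\E(\gamma)-\E(\sigma)|^{\theta_0}\le C\D\sqrt{\log(N/\D)}\le C_\theta\,\Sl^{\theta_0/\theta}.\qedhere
\]
\end{proof}

\begin{theorem}[Gradient inequality in the absence of splitting]\label{extended}
Let $\gamma_i\in\Conf$ satisfy $\Sl(\gamma_i)\to0$, and suppose that no subsequence splits. Then there are a critical knot $\sigma$ and constants $\theta\in(0,1)$, $C>0$, depending on the sequence, such that along a subsequence
\[
|\E(\gamma_i)-\E(\sigma)|^\theta\le C\Sl(\gamma_i).
\]
\end{theorem}

\begin{proof}
We normalise the curves and pass to subsequences freely. If $\rho_i=\rho(\gamma_i)$ is bounded below, we apply Corollary \ref{compact} and Proposition \ref{local}.

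Suppose $\rho_i\to0$, and choose $x_i$ with $q_{T_i}(x_i,\rho_i)=\delta_0^2$. By \eqref{energy}, the curves $\rho_i^{-1}(\gamma_i(x_i+\rho_i\,\cdot)-\gamma_i(x_i))$ converge locally uniformly to a bi-Lipschitz curve $\Gamma:\R\to\R^n$, and their tangents converge in $L^2_{\rm loc}$. So $\Gamma$ has unit speed. It is not a line, because $|\Gamma(1)-\Gamma(0)|^2=1-\delta_0^2$.

Fix $P\notin\Gamma(\R)$ and put $P_i=\gamma_i(x_i)+\rho_iP$. By the bi-Lipschitz bound, $\dist(P_i,\gamma_i)/\rho_i\to\dist(P,\Gamma)>0$. Let $\tilde\gamma_i$ be the normalised inversion of $\gamma_i$ with centre $P_i$. Lemma \ref{moebius} and \eqref{scale} give
\[
\E(\tilde\gamma_i)=\E(\gamma_i),\qquad\Sl(\tilde\gamma_i)\le C\Sl(\gamma_i)\to0 .
\]
By Lemma \ref{weak}, after translations $\tilde\gamma_i$ converges to a critical knot $\sigma_1$. Up to a similarity, its image is the inversion of $\Gamma(\R)\cup\{\infty\}$ with centre $P$. Hence $\sigma_1$ is not round.

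If $\rho(\tilde\gamma_i)\to0$ along a subsequence, the same argument applied to $\tilde\gamma_i$ produces a blow-up limit whose inversion is a non-round critical knot $\sigma_2$. This is a splitting, which we have excluded. So $\rho(\tilde\gamma_i)$ is bounded below, and we apply Corollary \ref{compact} and Proposition \ref{local} to $\tilde\gamma_i$.
\end{proof}

\section{Convergence}\label{convergence}

Let $\gamma(t)$ be the solution given by Proposition \ref{global}. Constants may now depend on it. Write $\E(t)$, $\rho(t)$ and so on for the quantities attached to $\gamma(t)$, and put
\[
E_\infty=\lim_{t\to\infty}\E(t),\qquad\Lambda(t)=\int_0^tg\,dt' .
\]
Thus $\Lambda(t)$ is the $G$-length of the trajectory. The next proposition takes the place of metric completeness. It does not assume the absence of splitting.

\begin{proposition}\label{complete}
For all $t\ge0$ we have $\log X(t)\le C(1+\Lambda(t))$.
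\end{proposition}

\begin{proof}
\emph{Step 1: motion of an arc.} For every arc $I$ of normalised length $h\le\frac12$,
\begin{equation}\label{potential}
\sqrt{q(I)}\,|\av z_I|\le Cg .
\end{equation}
For $h\ge\frac16$ this follows from $\norm z_1\le C[z]\le Cg$. For $h<\frac16$, the arcs $I'\supset I$ with $2h\le|I'|\le3h$ form a set of $m$-measure at least $c$. By \eqref{qf} and \eqref{nested} they satisfy $q(I')\ge q(I)/3$ and $|\av z_{I'}-\av z_I|\le Cg$. Now \eqref{potential} follows from \eqref{g}.

Let $I$ correspond to a fixed parameter interval. As $1-q(I)$ is the squared ratio of chord to arc,
\[
\frac d{dt}\log(1-q)=2\cov(T,z)-\frac{2q}{1-q}\av T\cdot\av z,\qquad
\frac d{dt}\log h=\int T\cdot z\,dx-\av{T\cdot z}.
\]
Hence, as long as $h\le\frac12$,
\begin{equation}\label{arc}
|q'|\le Cg,\qquad\sqrt q\,|(\log h)'|\le Cg .
\end{equation}

\emph{Step 2: the concentration scale.} By Lemma \ref{decay} and \eqref{g} there are $g_0,c_0\in(0,1)$ such that $\omega(c_0\rho(t))\le\delta_0/4$ whenever $g(t)\le g_0$. Call such times \emph{good}. We claim that there is $\eta>0$ with
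\begin{equation}\label{jump}
\rho(t)\ge\tfrac12c_0\rho(t_1)\qquad\text{if $t_1$ is good, $t\ge t_1$ and }\Lambda(t)-\Lambda(t_1)\le\eta .
\end{equation}
If \eqref{jump} fails, then at time $t$ some arc of length less than $\frac12c_0\rho(t_1)$ has $\sqrt q=\delta_0$. Follow it back to time $t_1$. For small $\eta$, \eqref{arc} shows that $\sqrt q$ stays above $\delta_0/2$ and that the length at most doubles. This contradicts the goodness of $t_1$.

By \eqref{dissipation} there is a good time $t_0$ with $\int_{t_0}^\infty g^2dt<g_0\eta/2$. The times after $t_0$ that are not good contribute less than $\eta/2$ to $\Lambda$. So every later interval on which $\Lambda$ increases by $\eta/2$ contains a good time. We can thus apply \eqref{jump} at successive good times between which $\Lambda$ increases by an amount in $[\eta/2,\eta]$, stopping if less than $\eta$ of length remains. Using \eqref{scale} on $[0,t_0]$, we find
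\[
\frac{12C_1}{\rho(t)}\le Y(t):=Ce^{C\Lambda(t)}\qquad\text{for all }t\ge0 .
\]
We enlarge $C$ so that $X(0)\le Y(0)$.

\emph{Step 3: damping.} Apply Lemma \ref{damping} with $\delta=\delta_0$ and $\rho=\rho(t)$. Whenever $X\ge Y$, it gives
\[
(\log X)'\le-\tfrac16+C\norm z_\infty\le Cg^2\log X ,
\]
where we used \eqref{sup} with small $\varepsilon$ and Young's inequality. If $X(t)>Y(t)$, integrate from the last earlier time at which $X=Y$. Since $Y$ is nondecreasing, \eqref{dissipation} yields $\log X(t)\le C\log Y(t)$.
\end{proof}

\begin{theorem}\label{limit}
Suppose that no sequence $\gamma(t_i)$ with $t_i\to\infty$ splits. Then $\gamma(t)$ converges in $C^1\cap H^{3/2}$ to a critical knot isotopic to $\gamma_0$.
\end{theorem}

\begin{proof}
If $\E(t)=E_\infty$ for some $t$, the solution is stationary from then on. Assume therefore that $\E(t)>E_\infty$ for all $t$. We claim that for some $\theta\in(0,1)$ and all large $t$,
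\begin{equation}\label{along}
(\E(t)-E_\infty)^\theta\le C\Sl(t)\le Cg(t)\log X(t).
\end{equation}
The second inequality follows from \eqref{g}. If the first fails, there are $t_i\ge i$ with $(\E(t_i)-E_\infty)^{1-1/i}>i\,\Sl(t_i)$. Then $\Sl(t_i)\to0$ and Theorem \ref{extended} applies. Its conclusion forces $\E(\sigma)=E_\infty$, and then contradicts the choice of $t_i$.

Put $H=(\E-E_\infty)^{1-\theta}$. Since $\E'=-g^2$, \eqref{along} and Proposition \ref{complete} give, for large $t$,
\[
\Lambda'=g\le-CH'\log X\le-CH'(1+\Lambda).
\]
So $\log(1+\Lambda)+CH$ is eventually nonincreasing. Thus $\Lambda$ is bounded, and so is $X$.

It remains to control the parametrisation. Choose $\varepsilon>0$ with $\theta(1+\varepsilon)<1$ and $\varepsilon<1$. In \eqref{supK} take $K=K_0+g^{-1/\alpha}$, with $K_0$ large. Together with \eqref{along} this gives, for large $t$,
\[
\norm z_\infty\le C(g+g^{1-\varepsilon})\le Cg-C\E'\,(\E-E_\infty)^{-\theta(1+\varepsilon)} .
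\]
The right side is integrable, so $c\le|\gamma'|\le C$ for all time. In the fixed parameter we then have
\[
\norm{\partial_t\gamma}_\infty+\norm{\partial_t\gamma'}_\A\le C(g+\norm z_\infty)(1+\norm{\gamma'}_\A).
\]
By Gronwall's lemma $\gamma(t)$ converges in $C^1\cap H^{3/2}$. The limit is regular and bi-Lipschitz, so $C^1$-convergence shows that it is isotopic to $\gamma_0$. It is a critical knot by Lemma \ref{weak}, applied along times at which $g\to0$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{global} and Theorem \ref{limit}, only the inequality in (ii) remains. Let $\tilde\gamma_i,x_i,\rho_i$ be as in the definition of splitting, and let $\Gamma$ be the blow-up limit. It has unit speed, as in the proof of Theorem \ref{extended}. For fixed $R$ and large $i$, the regions $\{|h|\ge1/R\}$ and $\{|x-x_i|,|h|\le R\rho_i\}$ are disjoint. Apply Fatou's lemma to \eqref{energy} on each of them, and let $R\to\infty$. This gives
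\[
E_\infty\ge\E(\sigma_1)+\E(\Gamma)=\E(\sigma_1)+\E(\sigma_2)-4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\gamma_0$ is critical there is nothing to prove. Otherwise $E_\infty<\E(\gamma_0)\le2E_*-4$, which excludes (ii). For $n=2$, all smooth closed critical curves are round circles, by a theorem of He \cite{He} (see also \cite{B20}). So (ii) is impossible and the limit is round.
\end{proof}

\begin{remark}\label{gap}
The round circles are the only curves of energy at most $4$ \cite{FHW,ACFGH}. Suppose that $\gamma_i$ are non-round critical knots with $\E(\gamma_i)\to4$. No subsequence splits, by the argument in the proof of Theorem \ref{main}. Since $\Sl(\gamma_i)=0$, Theorem \ref{extended} gives $\E(\gamma_i)=4$ along a subsequence, a contradiction. Hence $E_*>4$.
\end{remark}

\begin{remark}
We do not decide whether alternative (ii) actually occurs. One expects that it does for composite knots, in view of the conjecture of Kusner and Sullivan \cite{KS} that these have no minimisers because their summands drift apart conformally.
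\end{remark}

\appendix
\section{Auxiliary lemmata}\label{appendix}

The first lemma is a form of the inequality of \cite{BG,BW}.

\begin{lemma}\label{loglemma}
If $\int f=0$, $0<\beta<1$ and $K\ge2$, then
\[
\norm f_\infty\le C[f]\sqrt{\log K}+C_\beta[f]_{C^\beta}K^{-\beta}.
\]
\end{lemma}

\begin{proof}
The function $e^{-|\partial|/K}f$ differs from $f$ by at most $C_\beta[f]_{C^\beta}K^{-\beta}$. It is bounded by $\sum_{k\ne0}e^{-2\pi|k|/K}|\hat f_k|$, which is at most $C[f]\sqrt{\log K}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{interpolation}
There is $\kappa=\kappa(\nu,p)>0$ such that if $\gamma\in\Conf$ and $\omega(\rho)\le\delta$, then
\[
\norm{e_T}_r\le C(\delta^\kappa X+\rho^{-1}).
\]
\end{lemma}

\begin{proof}
We use \eqref{density}. Since $q\le1$, the range $|h|>\rho$ contributes at most $C/\rho$. For $|h|\le\rho$, \eqref{qf} gives
\[
\norm{q(\cdot,h)}_r\le\norm{q(\cdot,h)}_1^{1-\alpha}\norm{q(\cdot,h)}_\infty^\alpha\le C|h|^{1-\alpha}\delta^{2\alpha}.
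\]
Put $a=X|h|^\alpha$. The bounds for $T$ in $H^{1/2}$, $W^{1/2+\nu,p}$ and $C^\alpha$ give respectively
\[
\norm{\sqrt{q(\cdot,h)}}_2\le C|h|^{1/2},\qquad\norm{\sqrt{q(\cdot,h)}}_p\le C|h|^{1/p}a,\qquad\norm{\sqrt{q(\cdot,h)}}_\infty\le Ca .
\]
Interpolating to $L^{2r}$, we obtain $\norm{q(\cdot,h)}_r\le C|h|^{1-\alpha}a^b$. Here $b=2$ if $2r\ge p$, and $b=\alpha/(\frac12-\frac1p)$ if $2r<p$. In both cases $b>1$, because $\nu>0$. Changing variables from $h$ to $a$, we see that the range $|h|\le\rho$ contributes at most
\[
CX\int_0^\infty\min\{\delta^{2\alpha},a^b\}\,\frac{da}{a^2}\le CX\delta^{2\alpha(1-1/b)} .\qedhere
\]
\end{proof}

\end{document}
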